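\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}

\title[Part of the fixed-energy phase shifts]{A short proof of uniqueness
for inverse scattering with part of the fixed-energy phase shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q(r)$ be a real potential which vanishes for $r>a$ and satisfies
$\int_0^a r|q(r)|\,dr<\infty$, as every radial $q\in L^2(B_a)$ does when
$B_a$ is the ball of radius $a$ in $\mathbb R^3$. Let $\delta_\ell$ be its
phase shifts at one positive energy, and let $\cL$ be a set of non-negative
integers with $\sum_{\ell\in\cL,\,\ell\ne0}1/\ell=\infty$. We give a short
self-contained proof of the following result, obtained by A.~G.~Ramm for
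$q\in L^2(B_a)$.

\smallskip
\noindent\textbf{Theorem.} \emph{The numbers $\delta_\ell$, $\ell\in\cL$,
determine $q$.}

\smallskip
\noindent The tools are a geometric series, the maximum principle and
Plancherel's identity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Ramm's theorem \cite{R1}: a real, radial,
compactly supported, square integrable potential is determined by those
fixed-energy phase shifts $\delta_\ell$ whose indices lie in a set
$\cL\subset\{0,1,2,\dots\}$ satisfying the M\"untz condition
\begin{equation}\label{muntz}
\sum_{\ell\in\cL,\ \ell\neq0}\frac1\ell=\infty .
\end{equation}
We prove it without transformation operators, without spectral theory, and
without appeal to any other uniqueness theorem for an inverse problem.

The earlier proofs have two parts. First the angular momentum is made
complex, following Regge \cite{Re}, and \eqref{muntz} is used to pass from
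$\ell\in\cL$ to all $\ell$. Then the complete data are shown to determine
the potential. In \cite{R1} the first part rests on a transformation
operator, constructed from a degenerate Goursat problem. The second rests on
the completeness of products of solutions of two Schr\"odinger equations in
$\mathbb R^3$ (property $C$). Daud\'e and Nicoleau \cite{DN} observed that
the theorem can also be extracted from the longer work of Loeffel \cite{Lo}.
Horv\'ath \cite{H} reduced the problem to an inverse eigenvalue problem on
the half-line, and showed that \eqref{muntz} is necessary in certain classes
of potentials.

The shortest earlier route known to us goes through the half-line, where the
second part becomes the Borg--Marchenko theorem. That theorem has two
well-known short proofs. Gesztesy and Simon \cite{GS} represent a product of
two solutions by transformation operators and arrive at a Volterra equation;
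see also \cite{R2}. Bennewitz \cite{B} brings in a second solution of each
equation, forms an entire function from the four solutions, shows by
asymptotics and the Phragm\'en--Lindel\"of principle that it vanishes, and
differentiates the resulting identity. Arguments of the latter kind are
applied to phase shifts in \cite{DN} and \cite{G}.

Our observation is that the second part needs no further study of the
differential equation. One crude estimate of the regular solution suffices
for the first part, and the same estimate finishes the proof. We use two
results about functions of one variable, and prove both in section 3.

\emph{The first result} is a classical case of Blaschke's theorem, familiar
from the proof of M\"untz's theorem \cite[Ch.~15]{Ru}.

\begin{theorem}\label{zeros}
Let $H(\zeta)$ be bounded and holomorphic for $\Re\zeta>0$. If $H$ vanishes
at distinct real points $\lambda_n\ge1$ with $\sum_n1/\lambda_n=\infty$,
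then $H\equiv0$.
\end{theorem}

\emph{The second result} takes the place of property $C$ and of the
Borg--Marchenko theorem. Its proof consists of two inequalities.

\begin{theorem}\label{laplace}
Let $f\in L^1(0,\infty)$ and $c,\sigma_0>0$. Suppose that
\begin{equation}\label{hyp}
\Bigl|\int_0^\infty f(t)e^{-zt}\,dt\Bigr|
\le\frac{c}{|z|}\int_0^\infty|f(t)|e^{-t\Re z}\,dt
\qquad\text{whenever }\Re z>\sigma_0 .
\end{equation}
Then $f=0$ almost everywhere.
\end{theorem}

Let us recall how the phase shifts are defined. Rescaling $r$, we take the
energy equal to $1$. The regular solution $\varphi_\ell$ is the unique
solution of
\begin{equation}\label{ode}
\varphi_\ell''+\varphi_\ell-\frac{\ell(\ell+1)}{r^2}\varphi_\ell
-q(r)\varphi_\ell=0\quad(r>0),\qquad
\lim_{r\to0}r^{-\ell-1}\varphi_\ell(r)=1 .
\end{equation}
It is real, $\varphi_\ell'$ is locally absolutely continuous, and the
equation holds almost everywhere. The phase shift is defined by
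\begin{equation}\label{shift}
\varphi_\ell(r)=C_\ell\sin\Bigl(r-\frac{\ell\pi}2+\delta_\ell\Bigr)+o(1),
\qquad r\to\infty,\quad C_\ell>0 .
\end{equation}
Beyond the support of $q$, the function $\varphi_\ell$ is a combination of
$e^{ir}$ and $e^{-ir}$ whose coefficients are polynomials in $1/r$. Hence
\eqref{shift} may be differentiated.

\emph{The proof has three steps.} Let $q_1,q_2$ vanish for $r>a$ and have
the same phase shifts for $\ell\in\cL$. Let $\varphi_{1\ell},\varphi_{2\ell}$
be their regular solutions, and put $p:=q_1-q_2$.

\subsection*{Step 1} A Wronskian computation gives the orthogonality relation
\begin{equation}\label{orth}
\int_0^a p(r)\varphi_{1\ell}(r)\varphi_{2\ell}(r)\,dr=0,\qquad \ell\in\cL .
\end{equation}

\subsection*{Step 2} With $z=2\ell+1$, a geometric series gives
$\varphi_{j\ell}(r)=r^{\ell+1}\bigl(1+O(1/|z|)\bigr)$ in a half-plane of
complex $z$. So the integral in \eqref{orth}, divided by $a^z$, is bounded
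and holomorphic there. By Theorem~\ref{zeros} it vanishes identically.

\subsection*{Step 3} In the variable $t=\ln(a/r)$, the leading term of this
integral is the Laplace transform of $r^2p(r)$. It must cancel the error
term, which gives \eqref{hyp}. By Theorem~\ref{laplace}, $p=0$.

\medskip
Step 1, and the idea of applying a theorem on zeros to the integral
\eqref{orth}, are Ramm's \cite{R1}. The integral equation behind Step 2 is
classical; see \cite{Lo} and \cite[Section~3]{DN}. The contribution of this
paper is Step 3, with Theorem~\ref{laplace}, which we have not found in the
literature. Two general ideas behind it are old: products of solutions are
compared with complex exponentials, as in \cite{SU}, and an error is absorbed
by means of a large exponential weight, as in the method of Carleman
estimates \cite{BK}.

Section 2 contains the precise statement and section 3 the proofs.

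\section{Statement of the basic result}

Let $Q$ be the class of real measurable functions $q$ on $(0,\infty)$ such
that, for some $a>0$,
\begin{equation}\label{class}
q(r)=0\ \text{ for } r>a,\qquad \int_0^a r|q(r)|\,dr<\infty .
\end{equation}
The potentials of \cite{R1} satisfy $\int_0^ar^2q^2\,dr<\infty$, so they
belong to $Q$ by the Cauchy--Schwarz inequality. We work in $Q$ because the
proof uses nothing more; no novelty is claimed for the wider class
(compare \cite{H}).

\begin{theorem}\label{main}
Let $\cL\subset\{0,1,2,\dots\}$ satisfy \eqref{muntz}. If the phase shifts of
$q_1,q_2\in Q$ satisfy $\delta_{1\ell}\equiv\delta_{2\ell}\pmod\pi$ for every
$\ell\in\cL$, then $q_1=q_2$ almost everywhere.
\end{theorem}

This contains Theorem 2.1 of \cite{R1}.

\section{Proofs}

Let $q_1,q_2$ be as in Theorem~\ref{main}. Choose one $a$ for which both
satisfy \eqref{class}, and set
\[
p:=q_1-q_2,\qquad
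M:=\int_0^a r\bigl(1+|q_1(r)|+|q_2(r)|\bigr)\,dr,\qquad
\Pi:=\{z\in\mathbb C:\Re z>4M\}.
\]

\subsection{Proof of the orthogonality relation (\ref{orth})}

Fix $\ell\in\cL$ and let
$W:=\varphi_{1\ell}'\varphi_{2\ell}-\varphi_{1\ell}\varphi_{2\ell}'$.
By \eqref{ode}, $W'=p\,\varphi_{1\ell}\varphi_{2\ell}$, which is integrable
on $(0,a)$. So the integral in \eqref{orth} equals $W(a)-W(0+)$.

For $r\ge a$ the function $W$ is constant, and letting $r\to\infty$ in
\eqref{shift} we find
$W(a)=C_{1\ell}C_{2\ell}\sin(\delta_{2\ell}-\delta_{1\ell})=0$.
Also $W(0+)=0$. Otherwise
$(\varphi_{1\ell}/\varphi_{2\ell})'=W/\varphi_{2\ell}^2\sim W(0+)r^{-2\ell-2}$
as $r\to0$, which is impossible since
$\varphi_{1\ell}/\varphi_{2\ell}\to1$. \qed

\subsection{Analytic properties of the regular solution}

\begin{lemma}\label{regular}
For $j=1,2$ there is a function $w_j(r,z)$, continuous in $r\in(0,a]$ and
holomorphic in $z\in\Pi$, such that
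\begin{equation}\label{est}
|w_j(r,z)|\le2,\qquad |w_j(r,z)-1|\le\frac{4M}{|z|},
\end{equation}
and $\varphi_{j\ell}(r)=r^{\ell+1}w_j(r,2\ell+1)$ on $(0,a]$ for all integers
$\ell\ge2M$.
\end{lemma}

\begin{proof}
For $z\in\Pi$ define an operator on the bounded continuous functions on
$(0,a]$ by
\[
(Vu)(r):=\frac1z\int_0^r\Bigl[1-\Bigl(\frac sr\Bigr)^{z}\Bigr]
\,s\,\bigl(q_j(s)-1\bigr)\,u(s)\,ds .
\]
Since $|(s/r)^z|\le1$, we have $\|V\|\le 2M/|z|\le1/2$ for the supremum norm.
The series $w_j:=\sum_{n\ge0}V^n1$ therefore converges uniformly in $(r,z)$.
Its terms are holomorphic in $z$, and so is its sum. Clearly $|w_j|\le2$ and
$w_j-1=Vw_j$, which gives \eqref{est}.

The equation $w_j=1+Vw_j$ shows that $w_j\to1$ as $r\to0$. Differentiating it
in $r$ gives
\[
r^{z+1}w_j'(r,z)=\int_0^r s^{z+1}\bigl(q_j(s)-1\bigr)w_j(s,z)\,ds,
\qquad\text{hence}\qquad
w_j''+\frac{z+1}{r}\,w_j'=(q_j-1)w_j .
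\]
For $z=2\ell+1$ this says that $r^{\ell+1}w_j$ satisfies \eqref{ode} with
$q=q_j$.
\end{proof}

\subsection{Proof of Theorem \ref{zeros}}

Let $B_N(\zeta):=\prod_{n\le N}(\lambda_n-\zeta)/(\lambda_n+\zeta)$. The
quotient $H/B_N$ is holomorphic for $\Re\zeta>0$, and $|B_N(\zeta)|\to1$ as
$\zeta$ tends to a point of the imaginary axis or to infinity. By the maximum
principle, $|H|\le|B_N|\sup|H|$. For $0<\zeta<1$,
\[
0<B_N(\zeta)\le\prod_{n\le N}\Bigl(1-\frac{\zeta}{\lambda_n}\Bigr)
\le\exp\Bigl(-\zeta\sum_{n\le N}\frac1{\lambda_n}\Bigr)\to0
\qquad(N\to\infty).
\]
Thus $H$ vanishes on $(0,1)$, and so identically. \qed

\subsection{Proof of Theorem \ref{laplace}}

We use Plancherel's theorem in the following standard form. If
$g\in L^1(\mathbb R)$ and $\hat g(\tau):=\int g(t)e^{-i\tau t}dt$ belongs to
$L^2(\mathbb R)$, then $g\in L^2(\mathbb R)$ and
$2\pi\|g\|_2^2=\|\hat g\|_2^2$.

Fix $T>0$ with $\int_T^\infty|f|\le\int_0^T|f|$. For $\sigma>\sigma_0$ let
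$g(t):=f(t)e^{-\sigma t}$, extended by zero to $t<0$. By \eqref{hyp},
$|\hat g(\tau)|\le c\|g\|_1/|\sigma+i\tau|$. Therefore
\begin{equation}\label{one}
\|g\|_2^2\le\frac{c^2\|g\|_1^2}{2\pi}\int_{-\infty}^\infty
\frac{d\tau}{\sigma^2+\tau^2}=\frac{c^2}{2\sigma}\,\|g\|_1^2 .
\end{equation}
On the other hand,
$\int_T^\infty|g|\le e^{-\sigma T}\int_T^\infty|f|
\le e^{-\sigma T}\int_0^T|f|\le\int_0^T|g|$.
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{two}
\|g\|_1^2\le\Bigl(2\int_0^T|g|\,dt\Bigr)^2\le4T\,\|g\|_2^2 .
\end{equation}
Together, \eqref{one} and \eqref{two} yield
$\|g\|_1^2\le(2Tc^2/\sigma)\|g\|_1^2$. Since $T$ does not depend on $\sigma$,
we may take $\sigma>2Tc^2$. Then $g=0$, and $f=0$ almost everywhere. \qed

\subsection{Proof of Theorem \ref{main}}

Put $r=ae^{-t}$ and $f(t):=r^2p(r)$, so that
$\int_0^\infty|f|\,dt=\int_0^ar|p|\,dr\le M$. For $z\in\Pi$ define
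\begin{equation}\label{h}
h(z):=a^{-z}\int_0^a p(r)\,r^{z+1}w_1(r,z)w_2(r,z)\,dr
=\int_0^\infty f(t)e^{-zt}\,w_1w_2\,dt .
\end{equation}
By Lemma~\ref{regular}, $h$ is holomorphic in $\Pi$ and $|h|\le4M$. By the
same lemma and \eqref{orth}, $h(2\ell+1)=0$ for all $\ell\in\cL$ with
$\ell\ge2M$. For these $\ell$ we have $1\le2\ell+1-4M\le3\ell$, so by
\eqref{muntz} the reciprocals of the numbers $2\ell+1-4M$ have infinite sum.
Theorem~\ref{zeros}, applied to $H(\zeta):=h(\zeta+4M)$, gives $h\equiv0$ in
$\Pi$.

By \eqref{est}, $|1-w_1w_2|\le|1-w_1|+|w_1|\,|1-w_2|\le12M/|z|$. Since
$h\equiv0$, for every $z\in\Pi$ we obtain
\[
\Bigl|\int_0^\infty f(t)e^{-zt}\,dt\Bigr|
=\Bigl|\int_0^\infty f(t)e^{-zt}(1-w_1w_2)\,dt\Bigr|
\le\frac{12M}{|z|}\int_0^\infty|f(t)|e^{-t\Re z}\,dt .
\]
Theorem~\ref{laplace} gives $f=0$, that is, $q_1=q_2$ almost everywhere. \qed

\subsection{Relation to the heuristic argument}

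In \cite[Section~3.6]{R1} the theorem is motivated by replacing
$\varphi_{1\ell}\varphi_{2\ell}$ in \eqref{orth} with its leading term, a
multiple of $r^{2\ell+2}$, and invoking M\"untz's theorem. Whether the
neglect of the error can be justified directly is left undecided there.

The proof above supplies such a justification by reversing the order of the
two operations. The M\"untz condition is used first, with the error still in
place. The error is removed afterwards on a vertical line $\Re z=\sigma$.
There its bound $12M/|z|$ has $L^2$ norm $O(\sigma^{-1/2})$, while
Plancherel's identity bounds the leading term from below, however much $p$
oscillates.

\end{document}
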